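\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Short Proofs of the Tight Bounds for\\Active Self-Assembly by Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hescott, Malchik, and Winslow showed that the insertion systems of Dabby and Chen express exactly the context-free languages, and gave tight bounds on the length and construction time of their polymers.
We give short, self-contained proofs of these results.

One construction with six kinds of moves yields both main upper bounds: length $n=2^{\Theta(k^{3/2})}$ from $k$ monomer types, deterministically in $O(\log^{5/3}n)$ expected time, and length $n=2^{\Theta(k)}$ in $O(\log^{3/2}n)$ expected time when finitely many polymers are allowed.
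It also attains the conjectured trade-off between them, up to constant factors in $k$ and $\log n$.
The matching lower bounds come from Cauchy--Schwarz, H\"older, and a run-length code, and avoid a step of the original proof that fails for uneven concentrations.
\end{abstract}

\section{Introduction}

Algorithmic self-assembly asks what can be built by simple particles that interact locally.
In passive models, such as Winfree's tile assembly model~\cite{W}, a structure grows only at its boundary.
Active models, such as nubots~\cite{nubots}, let it rearrange as it grows, and can reach size $n$ in time polylogarithmic in $n$.
The \emph{insertion systems} of Dabby and Chen~\cite{DC} are among the simplest active models: a chain lengthens as monomers enter the gaps between its members.
Growth of this kind has been realized in DNA~\cite{DBC}.

Dabby and Chen showed that insertion systems have context-free languages, and that $k$ monomer types can build a polymer of length $n=2^{\Theta(\sqrt k)}$ in $O(\log^3 n)$ expected time.
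Hescott, Malchik, and Winslow~\cite{HMW} then gave tight bounds for the model; see also~\cite{HMW17,HMW18}.
Our comparisons and numbering refer to~\cite{HMW}, and we know of no other approach to these results.

\subsection{Our results}

We reprove the following statements of~\cite{HMW}.
Here $k$ is the number of monomer types, and a system is \emph{finite} if it constructs finitely many polymers.

\begin{enumerate}
\item Insertion systems express every context-free grammar (Theorem~\ref{thm:cfg}).
\item Length $n=2^{\Theta(k^{3/2})}$ is reached deterministically in $O(\log^{5/3}n)$ expected time, and length $n=2^{\Theta(k)}$ is reached by a finite system in $O(\log^{3/2}n)$ expected time. Both times have exponential tails (Corollary~\ref{cor:ub}).
\item Finite systems have $n=2^{O(k^{3/2})}$, and need both $\Omega(\log^{3/2}n)$ and $\Omega(\log^2 n/\sqrt k)$ expected time (Theorems~\ref{thm:speed} and~\ref{thm:types}).
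\item Deterministic systems need $\Omega(\log^{5/3}n)$ expected time (Theorem~\ref{thm:det}).
\end{enumerate}

The two constructions in~\cite{HMW} are separate, with 23 and 14 families of monomer types, and the second is verified site by site.
We replace them with six moves, verified by one divisibility argument.
Intermediate parameters give the trade-off of their Conjecture~6.3, up to constant factors in $k$ and $\log n$.
For the lower bounds, one application of Cauchy--Schwarz replaces their use of K\"onig's theorem and the optimization that follows it.
We also avoid their Lemma~5.3, which is false as stated (see the end of Section~\ref{sec:neg}).

Several ideas are taken from~\cite{HMW}: counting with the three symbols of a site, blocking a site with an unmatched symbol, rewriting a symbol in two insertions, gaining speed by guessing, and storing a non-terminal as a sum.
Section~\ref{sec:cfg} is essentially their construction in shorter notation.
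Counting with two moduli and run-length coding are standard devices, and Lemma~\ref{lem:corner} is a weighted relative of the Loomis--Whitney inequality~\cite{LW}.

\section{Definitions}

Sections~\ref{sec:systems} and~\ref{sec:express} recall the model of~\cite{HMW}.
Section~\ref{sec:triples} introduces the notation used in our proofs.

\subsection{Insertion systems}
\label{sec:systems}

Every symbol $a$ has a complement $\bar a\ne a$, with $\bar{\bar a}=a$.
An \emph{insertion system} has finitely many \emph{monomer types}, which are signed quadruples of symbols, with positive \emph{concentrations} summing to at most~1.
It also has an \emph{initiator}: two half-monomers $(a,b)(c,d)$ with $d=\bar a$ or $c=\bar b$.
Polymers grow from the initiator by insertions.
The gap between neighbors $(\dots,a,b)$ and $(c,d,\dots)$ is the \emph{site} $(a,b)(c,d)$.
It accepts
\[
(\bar b,e,f,\bar c)^+\ \text{ if } d=\bar a,
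\qquad\qquad
(e,\bar a,\bar d,f)^-\ \text{ if } c=\bar b,
\]
for any $e,f$ such that the type is in the system.
A site is \emph{dead} if it accepts nothing, and a polymer is \emph{terminal} if all its sites are dead.
The \emph{length} of a polymer counts its monomers, including the two halves of the initiator.
A system \emph{deterministically constructs} $P$ if it constructs $P$ and all its other polymers are shorter and non-terminal.
Such a system is finite.

An insertion splits a site into a left and a right child.
So a construction of a polymer of length $n$ is a binary \emph{insertion tree} with $n-1$ leaves.
At each site, the accepted types race with independent exponential clocks whose rates are their concentrations.
The wait is therefore exponential, with rate equal to the total accepted concentration, and is independent of the winner.
The \emph{construction time} of a tree is the largest total wait along a root-to-leaf path.
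Thus, as in~\cite{HMW}, a non-deterministic construction is timed given that its insertions are the ones that occur.
Our bounds hold for every tree of the polymer in question.

\subsection{Expressive power}
\label{sec:express}

Read each terminal polymer as a string of symbols.
A system \emph{expresses} a grammar $G$ if there are a constant $\kappa$ and a map $g$, sending each symbol to a terminal of $G$ or to the empty word $\varepsilon$, with two properties.
First, $g$ maps these strings onto the language of $G$.
Second, $g$ never erases $\kappa$ consecutive symbols of one of them.

\subsection{Sites as triples}
\label{sec:triples}

Every site and every monomer type can be written in one of the forms
\begin{align*}
[b,a,c]^+&=(a,b)(\bar c,\bar a), & (b,c\to e,f)^+&=(\bar b,\bar e,f,c)^+,\\
[b,a,c]^-&=(b,a)(\bar a,\bar c), & (b,c\to e,f)^-&=(\bar e,\bar b,c,f)^-.
\end{align*}
Substitution shows that the two insertion rules become one: inserting $(b,c\to e,f)^\pm$ performs the \emph{move}
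\begin{equation}
\label{eq:move}
[b,a,c]^\pm\ \longrightarrow\ [a,b,e]^\mp\ \ [f,c,a]^\mp .
\end{equation}
We call $a$ the \emph{pivot} of the site, and $(b,c)^\pm$ the \emph{key} of the site and of the type.
A site accepts exactly the types that share its key.

A site has only one description as a triple unless it is \emph{mixed}, that is, of the form $[b,a,b]^+=[a,b,a]^-$.
A mixed site has two keys.
(In~\cite{HMW17} mixed sites are declared dead. Results 1--4 hold in that model too, since their constructions create no mixed sites and the lower-bound proofs only lose cases.)

We specify a system by listing moves without signs, and include the type that each move requires with both signs.
A special symbol $x$ is never a pivot and lies in the key of no type.
A site with $x$ as an outer entry is dead, and is written $\bullet$.
Symbols named by different letters are distinct.

\section{The Expressive Power of Insertion Systems}
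\label{sec:cfg}

The terminal polymers of a system form a context-free language~\cite{DC}.
To see this, use sites as non-terminals, with a rule $\sigma\to\sigma'\mu\sigma''$ for each insertion of a monomer $\mu$, and a rule $\sigma\to\varepsilon$ for each dead site.
Here is the converse.

\begin{theorem}
\label{thm:cfg}
Every context-free grammar is expressed by an insertion system.
\end{theorem}

\begin{proof}
Take the grammar in Chomsky normal form, with non-terminals $A_i$ indexed by $\mathbb Z_N$ and start symbol $A_0$.
Give any non-terminal $A$ without a rule the rule $A\to AA$, which leaves the language unchanged.
The site $[b_i,a,c_j]$ stands for $A_{i+j}$, and the initiator is $[b_0,a,c_0]^+$.
For all indices, use the moves
\begin{align*}
[b_i,a,c_j]&\to[a,b_i,c_{j'}]\ \ [b_{i'},c_j,a] &&\text{for each rule } A_{i+j}\to A_{i+j'}A_{i'+j},\\
[b_i,a,c_j]&\to\bullet\ \ [y,c_j,a] &&\text{for each terminal rule } A_{i+j}\to y,\\
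[a,b_i,c_j]&\to[b_i,a,c_j]\ \ \bullet,\\
[b_i,c_j,a]&\to\bullet\ \ [b_i,a,c_j].
\end{align*}
The site $[y,c_j,a]$ is dead, and the last two moves are the only ones with their keys.
Given $i$, $j$, and a binary rule for $A_{i+j}$, there is exactly one choice of $i'$ and $j'$.
So a site standing for $A$ can apply exactly the rules for $A$, and terminal polymers correspond to complete derivation trees.

A terminal rule inserts one monomer, which carries its letter $y$.
A binary rule leaves three monomers between its two new non-terminal sites.
Hence the derived word appears on every fourth monomer, and erasing all other symbols works with $\kappa=16$.
If the normal form has the rule $A_0\to\varepsilon$, then $A_0$ is on no right-hand side.
Treat this as a terminal rule with $y=x$; its polymer has only 8 symbols.
\end{proof}

\section{Positive Results for Polymer Growth}
\label{sec:pos}

Both upper bounds are special cases of one theorem.

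\begin{theorem}
\label{thm:ub}
For all integers $s,t\ge1$, there is a finite system with $O(s^2t^2)$ monomer types whose longest polymer has length $2^{\Theta(s^3t^2)}$ and is constructed in $O(s^5t^3)$ expected time, with an exponentially decaying tail.
If $t=1$, the system is deterministic.
\end{theorem}

The idea is to keep two counters $i$ and $j$, never more than one apart, in the outer entries of a site.
They are stored with different moduli of order $s$, so together they can count to order $s^2$.
Either counter may advance first, and following both orders doubles the site.
When the counters run out, the pivot advances and they restart.

\begin{proof}
Let $N=3s^2t-1$ and $I=\{(i,j):0\le i,j\le N,\ |i-j|\le1\}$.
Besides $x$ and $a_1,\dots,a_{st}$, we use four disjoint families of symbols, labeled for $0\le i,j\le N$ by
\begin{align*}
u_i&=i\bmod 3s, & b_i&=(u_i,\lfloor i/3s^2\rfloor),\\
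v_j&=j\bmod (3s+3), & c_j&=(v_j,\lfloor j/3s^2\rfloor).
\end{align*}
Two symbols of one family are equal when their labels are.
Note that $b_0\neq b_N$, since $3\nmid N$.

\textbf{Decoding.}
We claim that
\begin{equation}
\label{eq:decode}
\text{each of }(b_i,v_j)\text{ and }(u_i,c_j)\text{ determines }(i,j)\in I .
\end{equation}
Suppose $(i,j)$ and $(i',j')$ give the same pair.
Then $3s\mid i-i'$ and $3s+3\mid j-j'$.
So $i-j$ and $i'-j'$ agree modulo~3, and are equal because both lie in $\{-1,0,1\}$.
Thus $i-i'=j-j'$ is a multiple of $3s(s+1)$.
The equal floors make its absolute value less than $3s^2$, so it is zero.

\textbf{Moves.}
The initiator is $[b_0,a_1,c_0]^+$.
For $1\le h\le st$ and $(i,j)\in I$, use these moves:
\[
\begin{array}{lrcll}
\text{(M1)}&[b_i,a_h,c_j]&\to&[a_h,b_i,v_{j+1}]\ \ [u_{i+1},c_j,a_h]&\text{if }(i,j)\ne(N,N),\\[2pt]
\text{(M2)}&[a_h,b_i,v_j]&\to&[b_i,a_h,c_j]\ \ \bullet,\\[2pt]
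\text{(M3)}&[u_i,c_j,a_h]&\to&\bullet\ \ [b_i,a_h,c_j],\\[2pt]
\text{(M4)}&[b_N,a_h,c_N]&\to&[a_h,b_N,b_0]\ \ \bullet,\\[2pt]
\text{(M5)}&[a_h,b_N,b_0]&\to&\bullet\ \ [a_{h+1},b_0,b_N]&\text{if }h<st,\\[2pt]
\text{(M6)}&[a_h,b_0,b_N]&\to&[b_0,a_h,c_0]\ \ \bullet.
\end{array}
\]
In (M1), replace $v_{j+1}$ by $x$ if $(i,j+1)\notin I$, and replace $u_{i+1}$ by $x$ if $(i+1,j)\notin I$.
No site here is mixed.

By~\eqref{eq:decode} and $b_0\ne b_N$, different rows have different keys, and each key in (M1) and (M4)--(M6) has a single type.
The key $(a_h,v_j)$ of (M2) has at most $t$ types, one for each symbol $c$ of the $c$-family with first coordinate $v_j$.
Inserting one gives $[b_i,a_h,c]$.
This site is dead unless $(b_i,c)=(b_{i'},c_{j'})$ for some $(i',j')\in I$.
In that case $(b_i,v_j)=(b_{i'},v_{j'})$, so $c=c_j$ by~\eqref{eq:decode}.
The same argument applies to (M3).

Hence every insertion either performs the listed move or leaves two dead sites.
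When $t=1$, no site has a choice.
There are $m\le 2\bigl(|I|+st(6s+5)\bigr)\le40s^2t$ signed keys, and so $O(s^2t^2)$ types.

\textbf{Length.}
Moves (M1)--(M3) take the counters from $(i,j)$ to each of $(i,j+1)$ and $(i+1,j)$ that lies in $I$, using two insertions for each.
There are two routes from $(i,i)$ to $(i+1,i+1)$.
So when the listed moves are followed, a site $[b_0,a_h,c_0]$ produces $2^N$ copies of $[b_N,a_h,c_N]$.
If $h<st$, moves (M4)--(M6) turn each copy into $[b_0,a_{h+1},c_0]$.
If $h=st$, growth stops after (M4).

Every tree therefore has depth at most $d=st(4N+3)\le 12s^3t^2$.
So the system is finite, and is deterministic when $t=1$.
Its longest polymer has length between $2^{stN}$ and $2^d+1$, which is $2^{\Theta(s^3t^2)}$.

\textbf{Time.}
Split concentration $1/m$ among the types of each key.
Every wait $X$ then has mean $m$, so $\mathbb E\,e^{X/2m}=2$.
Markov's inequality on each of the at most $2^d$ paths gives
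\begin{equation}
\label{eq:tail}
\Pr[\text{time}>3md+z]\le 2^d\cdot2^d\,e^{-(3md+z)/2m}\le e^{-z/2m}.
\end{equation}
The expected time is at most $3md+2m=O(s^5t^3)$.
\end{proof}

\begin{corollary}
\label{cor:ub}
Let $r\geq 1$ be an integer and let $1\le\lambda^{2/3}\le k\le\lambda$.
Each of the following is achievable, with an exponentially decaying tail for the time.
\begin{enumerate}
\item A deterministic system with $O(r^2)$ types, length $n=2^{\Theta(r^3)}$, and expected time $O(\log^{5/3}n)$.
\item A finite system with $O(r^2)$ types, length $n=2^{\Theta(r^2)}$, and expected time $O(\log^{3/2}n)$.
\item A finite system with $O(k)$ types, length $n=2^{\Theta(\lambda)}$, and expected time $O(\log^2n/\sqrt k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $(s,t)$ to be $(r,1)$, $(1,r)$, and $(\lceil\lambda/k\rceil,\lceil k^{3/2}/\lambda\rceil)$, respectively.
\end{proof}

Without finiteness the optimal time is $\Theta(\log n)$, by a simple example from~\cite{HMW}.
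Start from $[b,a,b]^+$, and give concentration $1/2$ to each of $(b,b\to a,a)^+$ and $(b,b\to x,x)^+$.
The first type copies the site and the second kills it.
Balanced trees reach every length $n\geq 3$ in $O(\log n)$ expected time, by~\eqref{eq:tail}.
Conversely, every tree has depth at least $\log_2(n-1)$, and every wait has mean at least~1.

\section{Negative Results for Polymer Growth}
\label{sec:neg}

Fix a finite system with $k$ types, and an insertion tree for a polymer of length $n\ge3$.
Let $T\ge1$ be its expected construction time.
On a root-to-leaf path, step $i$ inserts a monomer $\mu_i$ into a site $\sigma_i$ and continues left or right, for $1\le i\le l$.
The directions form the \emph{word} of the path.
Let $\tau_i$ be the mean wait at $\sigma_i$.
We use three facts throughout.
\begin{itemize}
\item On every path, $\sum_i\tau_i\le T$.
\item If $\sigma_i$ is unmixed, then $1/\tau_i$ is the total concentration of its key. These totals sum to at most~1 over all keys.
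\item No sequence of insertions can make a constructed site reappear below itself, since repeating it would give infinitely many polymers. In particular, the $\sigma_i$ are distinct.
\end{itemize}

It helps to draw the site $(a,b)(c,d)$ as the pair of \emph{points} $(a,b)$ and $(\bar d,\bar c)$ in a grid.
An unmixed site is then a directed segment in a column if it is positive, or in a row if it is negative.
Its pivot names this \emph{line}, and its key gives the positions of its ends on the line.
A mixed site is a repeated point $(p,p)$.

Each monomer type has two points $p_L$ and $p_R$, one for each half, and splits a site $(p,q)$ into $(p,p_L)$ and $(p_R,q)$.
So a left step \emph{keeps} $p$ and a right step keeps $q$.
Let $p_i$ be the point kept at step $i$.
Consecutive sites are distinct and share this point, so they are not both mixed.
If neither $\sigma_i$ nor $\sigma_{i+1}$ is mixed, where $i<l$, then by~\eqref{eq:move} they meet at a right angle at $p_i$.
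We call such a step a \emph{corner}.

\begin{lemma}
\label{lem:corner}
Give the points nonnegative weights $w$ with total $W$.
On every path,
\[
\sum_{\text{corners }i}\sqrt{\frac{w(p_i)}{\tau_i\tau_{i+1}}}\ \le\ \sqrt{2W}.
\]
\end{lemma}

\begin{proof}
Discard the corners with $w(p_i)=0$, and let $W_i$ be the weight of the line of $\sigma_{i+1}$.
Sites with the same key lie on distinct parallel lines, so $\sum_i W_i/\tau_{i+1}\le W$.

Next, fix the key of $\sigma_i$ and the direction of step $i$.
By~\eqref{eq:move}, this fixes the line of $\sigma_{i+1}$.
The point $p_i$ of that line then determines $\sigma_i$, so the ratios $w(p_i)/W_i$ of these corners sum to at most~1.
Summing over keys and directions gives $\sum_i w(p_i)/(W_i\tau_i)\le2$.
Apply Cauchy--Schwarz to the two sums.
\end{proof}

The second lemma turns bounds on paths into bounds on $n$.
Call a word \emph{plain} if it is constant or alternating.

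\begin{lemma}
\label{lem:code}
Suppose the word of every path can be cut into plain pieces whose lengths have square roots summing to at most $S$.
Then $\log n=O(S)$.
\end{lemma}

\begin{proof}
Encode a piece of length $D$ by one of four pattern letters, followed by $D$ in binary.
This takes at most $2+\log_2D\le3\sqrt D$ characters from an alphabet of six.
The $n-1$ leaves receive distinct codes of length at most $3S$, so $n-1\le7^{3S}$.
\end{proof}

\begin{theorem}
\label{thm:speed}
In a finite system, $T=\Omega(\log^{3/2}n)$.
\end{theorem}

\begin{proof}
Cut a path into \emph{blocks}, starting a new block at each unmixed site whose sign differs from that of the previous unmixed site.
Let $D_B$ be the number of unmixed sites in block $B$.
We may assume $D_B\geq 1$, since a path with no unmixed site has only one step.

Successive unmixed sites share a point.
So the sites of a block lie on one line, and for every block but the first, the pivot of that line belongs to the key of the last unmixed site $\sigma_j$ before the block.
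Put $\theta_B=\tau_j$, and put $\theta_B=1$ for the first block.
Then $\sum_B\theta_B\le T+1$.

An unmixed site $\sigma_i$ in the first block is determined by its key.
In a later block, it is determined by its key, the key of $\sigma_j$, and one bit.
Summing over unmixed sites therefore gives $\sum_B\sum_{i\in B}1/(\tau_i\theta_B)\le1+2$.
By H\"older's inequality,
\[
\sum_B D_B^{2/3}
=\sum_B\sum_{i\in B}\Bigl(\frac1{\tau_i\theta_B}\Bigr)^{1/3}\tau_i^{1/3}\Bigl(\frac{\theta_B}{D_B}\Bigr)^{1/3}
\le\bigl(3T(T+1)\bigr)^{1/3}.
\]
If there are no mixed sites, every block is a single step, and this already gives $l=O(T^{2/3})$.

\textbf{Mixed sites.}
Within a block, mixed and unmixed sites alternate.
Let $(p,p)$, $(p',p')$, $(p'',p'')$ be successive mixed sites in it.
Say the path inserts $\mu$ at the first of them and goes left; the other case is symmetric.
The next site must be $(p,p')$, so $p'$ is the left point of $\mu$ and the next step goes right.

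We claim that the step at $(p',p')$ goes left again.
Otherwise the path continues through $(p'',p')$ to $(p'',p'')$.
If the block's line has pivot $a$ and sign $\pm$, then $\mu$ has key $(a,a)^\mp$, and so does every mixed site on that line.
So $\mu$ can be inserted into $(p'',p'')$.
This recreates $(p'',p')$ below itself, which is impossible.

Thus the word of $B$ alternates, apart from its first letter and its last two, and has length at most $2D_B+1$.
Lemma~\ref{lem:code} applies with $S=O(T^{2/3})$.
\end{proof}

\begin{theorem}
\label{thm:types}
In a finite system, $n=2^{O(k^{3/2})}$ and $T=\Omega(\log^2n/\sqrt k)$.
In particular, $n=2^{\Theta(k^{3/2})}$ forces $T=\Omega(\log^{5/3}n)$, and $T=O(\log^{3/2}n)$ forces $k=\Omega(\log n)$.
\end{theorem}

\begin{proof}
Take a path with $l\ge\log_2(n-1)$ steps.
A mixed site is determined by its left half, so there are at most $k+1$ of them, and the path has $C\ge l-2k-3$ corners.
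Give weight~1 to the at most $2k+2$ points of the types and the initiator.
Lemma~\ref{lem:corner} gives
\begin{equation}
\label{eq:uniform}
\sum_{\text{corners }i}(\tau_i\tau_{i+1})^{-1/2}\le2\sqrt{k+1}.
\end{equation}

Length does not depend on the concentrations, so for the first claim set them all to $1/k$.
Then $\tau_i\le k$, so $C\le2k\sqrt{k+1}$ and $l=O(k^{3/2})$.

For arbitrary concentrations, $\sum_{\text{corners}}(\tau_i\tau_{i+1})^{1/2}\le T$.
With~\eqref{eq:uniform} and Cauchy--Schwarz, this gives $C^2\le2T\sqrt{k+1}$, which proves the second claim if $C\ge l/2$.
Otherwise $k=\Omega(\log n)$, and the claim follows from Theorem~\ref{thm:speed}.
\end{proof}

\begin{theorem}
\label{thm:det}
In a deterministic system, $T=\Omega(\log^{5/3}n)$, whatever the number of types.
\end{theorem}

\begin{proof}
As observed in~\cite{HMW}, no constructed site accepts two types $\mu\ne\mu'$ with the same key.
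Indeed, inserting $\mu$ and continuing leads to a terminal polymer containing $\mu$, while always using $\mu'$ in its place leads to one without it.
So if $\sigma_i$ is unmixed, then $1/\tau_i$ is the concentration of $\mu_i$.

\textbf{Mixed sites.}
Suppose a path has $K$ mixed sites.
If $\sigma_{i+1}$ is mixed, then $\sigma_i$ is not, and $\sigma_{i+1}$ is determined by one of the two points of $\mu_i$.
Over such $i$, we therefore have $\sum1/\tau_i\le2$ and $\sum\tau_i\le T$.
Cauchy--Schwarz gives $K\le1+\sqrt{2T}$.
So all but $2K+1=O(\sqrt T)$ steps are corners.

\textbf{Runs.}
Cut the path into maximal \emph{runs} of steps in one direction, and let $D_B$ be the number of corners in run $B$.
All steps of a run keep the same point.
If the run follows step $j$, this is a point of $\mu_j$.
Put $\theta_B=\tau_j$ if the run follows a step $j$ with $\sigma_j$ unmixed.
Put $\theta_B=K+1$ for the other runs, of which there are at most $K+1$.
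Then $\sum_B\theta_B\le T+(K+1)^2=O(T)$.

Weight each kept point by the largest $1/\theta_B$ among the runs that keep it.
Runs of the first kind contribute total weight at most~2, since each type has two points.
The other runs contribute at most~1.
Summing over corners, Lemma~\ref{lem:corner} gives $\sum_B\sum_{i\in B}(\tau_i\tau_{i+1}\theta_B)^{-1/2}\le\sqrt6$.
By H\"older's inequality,
\[
\sum_BD_B^{4/5}
=\sum_B\sum_{i\in B}\Bigl(\frac{1}{\sqrt{\tau_i\tau_{i+1}\theta_B}}\Bigr)^{2/5}\tau_i^{1/5}\,\tau_{i+1}^{1/5}\Bigl(\frac{\theta_B}{D_B}\Bigr)^{1/5}
=O(T^{3/5}).
\]
Runs are plain, and the square roots of their lengths sum to at most $\sum_BD_B^{4/5}+2K+1$.
Lemma~\ref{lem:code} applies with $S=O(T^{3/5})$.
\end{proof}

\textbf{Remark.}
The time bounds in~\cite{HMW} rest on their Lemma~5.3.
It asserts that $l$ successive insertions into distinct sites, using $m$ keys (their \emph{insertion sets}), take $\Omega(ml)$ expected time.
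This can fail when some keys are used much more often than others.
Take the system of Theorem~\ref{thm:ub} with $t=1$, and precede it by a chain of $\Theta(s^{5/2})$ left steps through fresh symbols:
\[
[b_0,a_1,z_1]\to[a_1,b_0,z_2]\to[b_0,a_1,z_3]\to\dots\to[b_0,a_1,c_0].
\]
Halve the old concentrations and share the remainder equally among the new types.
The expected time is still $O(s^5)$, but a longest path has $ml=\Omega(s^{11/2})$.
The proofs above show that the theorems of~\cite{HMW} are nevertheless correct.

\section{Open Problems}

Corollary~\ref{cor:ub} controls the length only up to a constant factor in the exponent.
Which exact lengths can be built with the same resources?

For $t>1$, our system reaches its longest polymer only if every guess is right, as does the fast system of~\cite{HMW}.
Can a finite system build a polymer of length at least $n$ with constant probability in $o(\log^{5/3}n)$ time?

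\end{document}
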